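\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\vp}{\varphi}
\newcommand{\hvp}{\widehat\varphi}
\newcommand{\oU}{\overline U}

\title[A formula for composite power series]{A formula for composite power series and extension of subanalytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\vp$ be an analytic mapping whose Jacobian determinant is not identically zero. We show that the coefficients of a formal power series $G$ can be read off, up to explicit factors, from $G\circ\vp$ after one analytic substitution. Bierstone's uniform lower bound for the radius of convergence of $G$ then follows from Cauchy's inequality. The same formula leads to a short proof of his theorem that an analytic function which is semialgebraic or globally subanalytic extends, within its class, across all boundary points at which it extends locally.
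\end{abstract}

\maketitle

\section{Introduction}

Consider a real analytic function $g\colon U\to\R$, where $U\subset\R^n$ is open and nonempty. A \emph{local extension} of $g$ at $b\in\oU$ is an analytic function on a neighbourhood $N$ of $b$ that equals $g$ on $U\cap N$. Write $\Sigma\subset\partial U$ for the set of points with no local extension. As in \cite{B}, we call $g$ \emph{globally subanalytic} if its graph is subanalytic in $\R^n\times S^1$, where $S^1=\R\cup\{\infty\}$. The following theorem of Bierstone \cite[Theorems 2.3 and 2.4]{B} answers two questions of Miller.

\begin{theorem}\label{ext}
Suppose that $g$ is semialgebraic (respectively, globally subanalytic). Then $\Sigma$ is closed and semialgebraic (respectively, subanalytic), and $g$ is the restriction of an analytic function, defined on an open set containing $\oU\setminus\Sigma$, which is semialgebraic (respectively, globally subanalytic).
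\end{theorem}

The proof in \cite{B} rests on a theorem about power series. Let $\K=\R$ or $\C$. We use the norm $|x|=\max|x_i|$, so that a real power series converging on a ball also converges on the corresponding complex polydisc. (Euclidean balls would change only the constant $\delta$ below.) For a multiindex, $|\alpha|=\alpha_1+\dots+\alpha_n$.

Let $\vp$ be an analytic mapping from a neighbourhood of $0\in\K^n$ to $\K^n$, with Jacobian matrix $J$, and assume that the germ of $\Delta=\det J$ at $0$ is nonzero. Write $\hvp_a$ for the Taylor series of $\vp$ at $a$. A formal power series $G$ at $\vp(a)$ converges whenever $G\circ\hvp_a$ does (see \cite{EH}). For fixed $a$, its radius of convergence $r_G$ was estimated by Tougeron and by Chaumat and Chollet \cite{CC}; see \cite[\S1]{B}. Bierstone \cite[Theorem 1.4]{B} found how the estimate depends on $a$:

\begin{theorem}\label{rad}
Let $\vp$ be as above, and algebraic (respectively, analytic). There exist a neighbourhood $W$ of $0$, constants $\delta>0$ and $\lambda\in\N$, closed algebraic (respectively, analytic) subsets
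\[
W=X_0\supset X_1\supset\dots\supset X_{k+1}=\emptyset,
\]
and multiindices $\alpha^0,\dots,\alpha^k$, such that the following hold at each $a\in X_j\setminus X_{j+1}$:
\begin{enumerate}
\item $D^{\alpha^j}\Delta(a)\neq0$.
\item If $G$ is a formal power series at $\vp(a)$ and $G\circ\hvp_a$ converges for $|x-a|<r$, where $0<r\le1$, then $r_G\ge\delta\,|D^{\alpha^j}\Delta(a)|^2\,r^\lambda$.
\end{enumerate}
\end{theorem}

We prove both theorems with the help of an exact formula for $G$. Order the multiindices $\gamma$ by comparing the tuples $(|\gamma|,\gamma_1,\dots,\gamma_n)$ lexicographically. This order is compatible with addition, $0$ is least, and each element has finitely many predecessors. Let
\[
d(a)\,(x-a)^{\alpha(a)}
\]
be the first nonzero term of the Taylor series of $\Delta$ at $a$. Thus $d(a)=D^{\alpha(a)}\Delta(a)/\alpha(a)!$, and $\alpha(a)\le\alpha(0)$ for $a$ near $0$.

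\begin{lemma}\label{key}
There is an analytic mapping $\sigma(x,w)$ from a neighbourhood of $(0,0)\in\K^n\times\K^n$ to $\K^n$, with $\sigma(x,0)=x$, which has the following property at every $a$ near $0$. Let $G$ be a formal power series at $\vp(a)$, let $F=G\circ\hvp_a$, and expand
\[
F\circ\widehat\sigma_{(a,0)}=\sum_{\gamma,\beta}H_{\gamma,\beta}\,(x-a)^\gamma w^\beta .
\]
Then
\begin{equation}\label{formula}
G\bigl(\vp(a)+d(a)^2w\bigr)=\sum_\beta H_{2|\beta|\alpha(a),\,\beta}\;w^\beta .
\end{equation}
\end{lemma}

\begin{example}
For $\vp(x)=x^2$, take $\sigma(x,w)=x\sqrt{1+4w}$. At $a=0$ we have $\alpha=1$ and $d=2$, and \eqref{formula} says that the coefficient of $x^{2k}w^k$ in $\sum_l G_lx^{2l}(1+4w)^l$ is $4^kG_k$. At $a\neq0$ it says that $G(a^2+4a^2w)=F(a\sqrt{1+4w})$.
\end{example}

In \cite{B}, Theorem \ref{rad} is obtained by differentiating Cramer's rule repeatedly and quoting Mouze's estimates \cite{M} for the orders and derivatives of the resulting coefficients. Here one use of the implicit function theorem and one Cauchy inequality replace that recursion and those estimates. Formula \eqref{formula} also shows how $G$ varies with $a$. This lets us prove the two assertions of Theorem \ref{ext} together, without the fibre products, graphic points and triangulation used in \cite{B}. The semialgebraic case needs neither the formula nor uniformization.

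The substitution that defines $\sigma$ is the classical one from the Bourbaki--Tougeron implicit function theorem (see \cite{Pl}). Comparison of first terms, the resulting filtration, and uniformization of the graph of $g$ are taken from \cite{B}. Shrinking neighbourhoods in order to glue local extensions is a standard device; compare \cite[Proposition 2.2]{R}. Related extension theorems are due to Pi\c{e}kosz \cite{Pi}, for structures with power functions, and to Kaiser \cite{K}, for extension into the complex domain.

Section 2 deduces Theorem \ref{ext} from Lemma \ref{key}. Section 3, which can be read first, proves Lemma \ref{key} and Theorem \ref{rad}.

\section{Extension across the boundary}

In the semialgebraic case, \emph{definable} will mean semialgebraic. In the subanalytic case, a subset of $\R^N$ is \emph{definable} if it is subanalytic in $(S^1)^N$. The latter class contains the semialgebraic sets, and the graphs of analytic functions restricted to compact boxes in their domains. A function is globally subanalytic exactly when the part of its graph over each compact cube is definable. We use three standard facts.

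\begin{itemize}
\item Definable sets are closed under Boolean operations, products and projections, by the Tarski--Seidenberg theorem and Gabrielov's complement theorem \cite[Theorem 3.10]{BM}. So a first-order condition on definable data describes a definable set.
\item (Cell decomposition \cite[Chapter 3]{D}.) A semialgebraic subset of $\R^k\times\R^l$ is a finite union of semialgebraic cells whose nonempty fibres over $\R^k$ are connected.
\item (Uniformization \cite[Theorem 0.1]{BM}.) A closed subanalytic set is the image of a real analytic manifold of the same dimension under a proper analytic mapping.
\end{itemize}

A family of functions $h_p\colon N_p\to\R$ is \emph{definable} if $\{(p,y,h_p(y)):y\in N_p\}$ is a definable set. Finitely many definable families can be combined into one.

\begin{proposition}\label{family}
Suppose that either
\begin{enumerate}
\item $g$ is bounded and globally subanalytic, and $L\subset\R^n$ is a compact cube; or
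\item $g$ is semialgebraic, and $L=\R^n$.
\end{enumerate}
Then there is a definable family of analytic functions $h_p$, on open sets $N_p\subset\R^n$, such that the germ of any local extension of $g$ at any $b\in\oU\cap L$ is the germ at $b$ of some $h_p$.
\end{proposition}

The family is allowed to contain functions unrelated to $g$.

\begin{proof}
(1) Let $Y\subset\R^{n+1}$ be the closure of the graph of $g$, and let $(\vp,f)\colon M\to\R^n\times\R$ be a uniformization of $Y$, with $\dim M=n$. Since $g$ is bounded, $\vp$ is proper. Discard the components of $M$ on which $\vp$ everywhere has rank less than $n$. Their image has measure zero, by Sard's theorem, while the image of the remaining components is closed. So we still have $\vp(M)=\oU$.

Take coordinates centred at a point of $\vp^{-1}(L)$, and apply Lemma \ref{key}. Put $H=f\circ\sigma$ and $\lambda=2|\alpha(0)|+1$. Choose $\varepsilon\in(0,1)$ so that $\vp$ and $H$ extend holomorphically near the closed polydiscs of radius $2\varepsilon$, and so that \eqref{formula} and $\alpha(a)\le\alpha(0)$ hold for real $|a|<\varepsilon$. The Taylor coefficients $H_{\gamma,\beta}(a)$ of $H$ at $(a,0)$ are holomorphic in $a$, and Cauchy's inequality gives $|H_{\gamma,\beta}(a)|\le C\varepsilon^{-|\gamma|-|\beta|}$ for complex $|a|<\varepsilon$. Hence the finitely many functions
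\[
P_\alpha(a,w)=\sum_\beta H_{2|\beta|\alpha,\,\beta}(a)\,w^\beta,\qquad\alpha\le\alpha(0),
\]
are holomorphic for $|a|<\varepsilon$, $|w|<\varepsilon^\lambda$. They are therefore definable on the real box of half this size. For real $|a|<\varepsilon/2$, set
\[
h_a(y)=P_{\alpha(a)}\Bigl(a,\frac{y-\vp(a)}{d(a)^2}\Bigr),\qquad |y-\vp(a)|<\tfrac12\varepsilon^\lambda d(a)^2 .
\]
This family is definable, because $\alpha(a)$ and $d(a)$ are determined by finitely many derivatives of $\Delta$. Cover the compact set $\vp^{-1}(L)$ by finitely many such coordinate boxes $|a|<\varepsilon/2$, and combine their families.

Now let $h$ be a local extension at $b\in\oU\cap L$, and choose $a\in\vp^{-1}(b)$. Over a neighbourhood of $b$, the set $Y$ lies in the graph of $h$, by continuity. Thus $f=h\circ\vp$ near $a$, and \eqref{formula} says that $h=h_a$ near $b$.

(2) The graph of $g$ has dimension $n$, so some nonzero square-free real polynomial $Q(y,z)$ vanishes on it. Since $Q$ and $\partial Q/\partial z$ are coprime in $\R(y)[z]$, the ideal they generate in $\R[y,z]$ contains a nonzero polynomial $R(y)$. Decompose
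\[
Z=\{(b,\rho,y,z)\in\R^n\times(0,\infty)\times\C^n\times\C:\ |y-b|<\rho,\ Q(y,z)=0,\ R(y)\ne0\}
\]
into cells with connected fibres over $(b,\rho)$. For each of the finitely many unions $T$ of cells, take the closure of the fibre $T_{b,\rho}$ in $\{|y-b|<\rho\}\times\C$. Retain those $(b,\rho)$ for which this closure is the graph of a holomorphic function on the whole polydisc, real at real points. This is a first-order condition, since holomorphic means complex differentiable at every point. The real restrictions of the retained functions thus form a definable family.

Let $h$ be a local extension at $b$, continued holomorphically to a small polydisc $|y-b|<\rho$. Then $Q(y,h(y))$ vanishes on a nonempty open subset of $\R^n$, and hence identically. The graph of $h$ over $\{R\neq0\}$ is closed in $Z_{b,\rho}$. It is also open there, by the implicit function theorem, since $\partial Q/\partial z\ne0$ on $Z$. So it equals $T_{b,\rho}$ for some $T$. Its closure is the graph of $h$, and therefore $h$ belongs to the family.
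\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
First suppose that $g$ is semialgebraic or bounded. Let $L=\R^n$ in the semialgebraic case; otherwise let $L$ run over the closed unit cubes with integer vertices. For each $L$, take the family of Proposition \ref{family}. Write $B(b,\rho)$ for the open ball in $\R^n$. Call $(p,b,\rho)$ \emph{admissible} if
\[
b\in\oU\cap L,\qquad 0<\rho<1,\qquad B(b,2\rho)\subset N_p,\qquad h_p=g\ \text{ on }U\cap B(b,2\rho).
\]

We claim that the functions $h_p|_{B(b,\rho)}$, for all admissible triples and all $L$, agree on overlaps. Suppose that $B(b,\rho)$ meets $B(b',\rho')$, where $\rho'\le\rho$. The convex open set $B(b,2\rho)\cap B(b',2\rho')$ then contains $b'\in\oU$, so it meets $U$. Thus $h_p=g=h_{p'}$ on a nonempty open part of it, and $h_p=h_{p'}$ on all of it. This proves the claim.

These functions therefore define an analytic function $\tilde g$ on the union $\Omega$ of the balls $B(b,\rho)$, equal to $g$ on $U\cap\Omega$. By Proposition \ref{family}, $\Omega\supset\oU\setminus\Sigma\supset U$. Admissibility is a first-order condition, so each $L$ contributes a definable part of the graph of $\tilde g$. These parts form a locally finite collection in $\R^n\times S^1$, because $\rho<1$. Hence $\tilde g$ is semialgebraic (respectively, globally subanalytic).

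If $g$ is globally subanalytic and unbounded, use the semialgebraic analytic isomorphism $\theta(t)=t/\sqrt{1+t^2}$ from $\R$ onto $(-1,1)$. Let $g_1$ be the extension of $\theta\circ g$ just constructed, and put $\tilde g=\theta^{-1}\circ g_1$ on $\Omega=\{|g_1|<1\}$. This is a globally subanalytic extension of $g$. If $g$ has a local extension $h$ at $b$, then $g_1$ is defined at $b$, and $g_1(b)=\theta(h(b))$ by continuity. So again $\Omega\supset\oU\setminus\Sigma$.

In every case, $\tilde g$ is itself a local extension at each point of $\oU\cap\Omega$. Therefore $\Sigma=\oU\setminus\Omega$, which is closed and semialgebraic (respectively, subanalytic).
\end{proof}

\begin{remarks}
(1) Corollary 1.5 of \cite{B} follows, with a single radius function. Indeed, $\rho(b)=\min\{1,\operatorname{dist}(b,\R^n\setminus\Omega)\}$ is continuous, semialgebraic (respectively, subanalytic) and positive on $\oU\setminus\Sigma$, and $\tilde g$ is defined on $B(b,\rho(b))$. The bounded pieces required there are obtained by cutting with half-open unit cubes.

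(2) Analyticity of $g$ was used only to ensure that $\Sigma\cap U=\emptyset$. So the argument also proves Tamm's theorem that the points at which a globally subanalytic function on $U$ is analytic form a subanalytic set (cf.\ \cite[\S7]{BM}).

(3) The abstract of the journal version of \cite{B} asserts subanalyticity of the neighbourhood, without mentioning that of the extended function. Theorem \ref{ext} is the stronger statement of the preprint.
\end{remarks}

\section{The formula and radii of convergence}

\begin{proof}[Proof of Lemma \ref{key}]
By Taylor's formula,
\[
\vp(x+tu)=\vp(x)+tJ(x)u+t^2E(x,t,u),
\]
where $E$ is analytic near $(0,\Delta(0),0)$ and vanishes to second order along $u=0$. Let $J^\#$ be the adjugate of $J$, so that $JJ^\#=\Delta I$. Taking $t=\Delta(x)$ and $u=J^\#(x)z$, we get
\[
\vp\bigl(x+\Delta(x)J^\#(x)z\bigr)=\vp(x)+\Delta(x)^2\bigl[z+E(x,\Delta(x),J^\#(x)z)\bigr].
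\]
At $z=0$ the bracket vanishes, and its derivative in $z$ is the identity. By the implicit function theorem, there is an analytic $z(x,w)$ near $(0,0)$, with $z(x,0)=0$, for which the bracket equals $w$. Put $\sigma(x,w)=x+\Delta(x)J^\#(x)z(x,w)$. Then
\begin{equation}\label{sigma}
\sigma(x,0)=x,\qquad \vp(\sigma(x,w))=\vp(x)+\Delta(x)^2w .
\end{equation}

Let $G=\sum G_\beta(y-\vp(a))^\beta$ and $F=G\circ\hvp_a$. By \eqref{sigma} and the formal Taylor formula,
\[
F\circ\widehat\sigma_{(a,0)}=G\bigl(\hvp_a+\widehat\Delta_a^2\,w\bigr)
=\sum_\beta\widehat\Delta_a^{2|\beta|}\cdot\frac{(D^\beta G)\circ\hvp_a}{\beta!}\;w^\beta .
\]
The first nonzero term of $\widehat\Delta_a^{2|\beta|}$ is $d(a)^{2|\beta|}(x-a)^{2|\beta|\alpha(a)}$, and the constant term of the fraction is $G_\beta$. Hence $H_{2|\beta|\alpha(a),\,\beta}=d(a)^{2|\beta|}G_\beta$, which is \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rad}]
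Let $m=|\alpha(0)|$ and $\lambda=2m+1$. Near $(0,0)$, the holomorphic extension of $\sigma$ is Lipschitz and satisfies $\sigma(a,0)=a$. So we can choose $\eta\in(0,1)$ such that, whenever $|a|<\eta$ and $0<r\le1$, it maps the polydisc
\begin{equation}\label{poly}
|x-a|\le\eta r,\qquad |w|\le\eta r
\end{equation}
into the polydisc of radius $r/2$ about $a$. Decrease $\eta$ so that \eqref{formula} and $\alpha(a)\le\alpha(0)$ hold on $W=\{a\in\K^n:|a|<\eta\}$.

Suppose that $a\in W$ and that $F=G\circ\hvp_a$ converges for $|x-a|<r$. Then $F\circ\sigma$ is holomorphic near \eqref{poly}. Let $C$ be its maximum modulus on \eqref{poly}. By \eqref{formula} and Cauchy's inequality,
\[
|d(a)|^{2|\beta|}\,|G_\beta|=|H_{2|\beta|\alpha(a),\,\beta}|\le C(\eta r)^{-\lambda|\beta|}.
\]
Since $\alpha(a)!\le m!$, it follows that
\[
r_G\ \ge\ |d(a)|^2(\eta r)^\lambda\ \ge\ \delta\,|D^{\alpha(a)}\Delta(a)|^2r^\lambda,\qquad\text{where }\delta=\eta^\lambda/(m!)^2 .
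\]
Finally, list all multiindices up to $\alpha(0)$ as $\alpha^0<\dots<\alpha^k=\alpha(0)$, and set
\[
X_j=\{a\in W:\ D^{\alpha^i}\Delta(a)=0\text{ for all }i<j\}.
\]
These are closed algebraic (respectively, analytic) subsets of $W$. We have $X_0=W$, $X_{k+1}=\emptyset$, and $\alpha(a)=\alpha^j$ on $X_j\setminus X_{j+1}$.
\end{proof}

\begin{remark}
Theorem \ref{rad} does not prescribe $\lambda$. The estimates quoted in \cite[\S3]{B} give the exponent $\mu-\nu+1$ at $a$, where $\mu$ and $\nu$ are the orders of $\Delta$ and $J^\#$ at $a$ (so $\nu\le\mu\le m$). This exponent can also be obtained from \eqref{formula}, whose proof applies to any $\sigma$ satisfying \eqref{sigma}. Consider the system
\[
\xi'=\Delta(x)\,s\,J^\#(\xi)w,\qquad s'=-s^3A,\qquad \xi(0)=x,\quad s(0)=1,
\]
where $A=\nabla\Delta(\xi)\cdot J^\#(\xi)w$. The function $e=s\Delta(\xi)-\Delta(x)$ satisfies $e'=-s^2Ae$ and $e(0)=0$, so it vanishes. Hence $(\vp\circ\xi)'=\Delta(x)^2w$, and $\sigma(x,w)=\xi(1)$ satisfies \eqref{sigma}.

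Take $\eta$ small. In the complex region $|x-a|\le\eta r/2$, $|\xi-a|\le\eta r$, $|s-1|\le1$, Taylor's formula gives
\[
|\xi'|\le C_1r^{\mu+\nu}|w|,\qquad |s'|\le C_1r^{\mu+\nu-1}|w|,
\]
with $C_1$ independent of $a$ and $r$. Put $c=\eta/(4C_1)$. On the polydisc $|x-a|\le\eta r/2$, $|w|\le c\,r^{1-\mu-\nu}$, the solution therefore stays in the region up to time $1$, and is holomorphic in $(x,w)$. Cauchy's inequality on this polydisc yields $r_G\ge c\,(\eta/2)^{2m}|d(a)|^2r^{\mu-\nu+1}$.
\end{remark}

\end{document}
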